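\documentclass[10pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}

\begin{document}

\title{Least area of convex disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal lower bound for the area of a ball $B(p,R)$ in a Riemannian surface when $R$ is at most half the convexity radius. It is $(2.9202\ldots)R^2$, in place of the bound $\frac8\pi R^2$ of Chambers, Croke, Liokumovich and Wen. The extremal metric is a flat cone whose tip is replaced by a lens of Luneburg type. We also find the optimal bounds in dimension three and for the boundary of the ball, and we improve the hemisphere bound by an exponential factor in high dimensions. For $R$ between half the injectivity radius and the injectivity radius, we show that spherical caps have least volume in every dimension.
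\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$, with injectivity radius $\inj(M)$. Its convexity radius $\conv(M)$ is the supremum of the numbers $r$ such that any two points of any ball of radius less than $r$ are joined by a unique minimizing geodesic, which stays in that ball. Recall that $2\conv(M)\leq\inj(M)$. We ask how small the volume of a ball $B(p,R)$ can be, with no assumption on curvature. We write $\omega_n$ for the volume of the Euclidean unit ball.

Berger conjectured that for $R\leq\frac12\inj(M)$ the ball has at least the volume of a round hemisphere of intrinsic radius $R$ (see \cite[Conjecture 6.1]{CK}). For surfaces this reads
\begin{equation}\label{hemi}
\Area(B(p,R))\geq\frac8\pi R^2=(2.546\ldots)R^2 .
\end{equation}
Smaller constants were obtained in \cite{Be, Cr, Cr1}. Chambers, Croke, Liokumovich and Wen \cite{CCLW} proved \eqref{hemi} for $R\leq\frac12\conv(M)$. Li \cite{Li} has recently proved the conjecture in all dimensions.

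A hemisphere does not satisfy the hypothesis of \cite{CCLW}, so these results leave open the best constant in that theorem. The natural candidate is the ball of radius $\frac\pi4$ in the unit sphere, whose area is $(2.983\ldots)R^2$. We show that the answer lies strictly between the two.

\begin{theorem}\label{Main}
If $M$ is a surface and $R\leq\frac12\conv(M)$, then
$$\frac{\Area(B(p,R))}{R^2}>\min_{0\leq\beta\leq\pi/2}\ \frac{4(\pi-\beta)(\pi-\beta+\sin\beta\cos\beta)}{\pi(1+\cos\beta)^2}=2.9202\ldots$$
The constant is optimal, even among surfaces with $\conv(M)=\infty$.
\end{theorem}

The minimum occurs at $\beta\approx0.555$. The limiting metric is a flat cone of angle $2(\pi-\beta)$ with a rounded tip. The tip is shaped so that the geodesics from a boundary point which cross it come out parallel. Its curvature is unbounded, which is why the inequality is strict for smooth metrics.

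Theorem \ref{Main} is part of a more general statement. Put
$$I_j(\beta)=\int_\beta^\pi\sin^jt\,dt,\qquad \eta_j(\beta)=\frac{I_j(\beta)}{I_j(0)},\qquad F_n=\frac{\eta_0^{n-1}\eta_n}{\eta_1^n},\qquad C_n=\min_{[0,\pi/2]}F_n .$$
The constant in Theorem \ref{Main} is $\omega_2C_2$, and $\omega_3C_3=3.528\ldots$. Let $\beta_0$ be the unique solution in $(0,\frac\pi2)$ of $(\pi-\beta)\sin\beta=1+\cos\beta$, and let
$$C_*=\frac{\eta_0(\beta_0)}{\eta_1(\beta_0)}=\frac2{\pi\sin\beta_0}=0.8785\ldots$$

\begin{theorem}\label{general}
Let $R\leq\frac12\conv(M)$.

{\rm(a)} If $n=2$ or $n=3$, then
$$\Vol(B(p,R))>C_n\omega_nR^n\quad\text{and}\quad\Vol(\partial B(p,R))>n\omega_n(C_*R)^{n-1}.$$

{\rm(b)} For every $n$ we have $\Vol(B(p,R))\geq\big(\frac12+\frac1\pi\big)^{n-1}\omega_nR^n$.

{\rm(c)} For every $n$, each right hand side in {\rm(a)} is approached arbitrarily closely by balls in complete smooth metrics on $\R^n$ with infinite convexity radius.
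\end{theorem}

The bound in (b) is $\frac{\pi}{nI_{n-1}(0)}\big(\frac{\pi+2}4\big)^{n-1}$ times the volume of the hemisphere. This factor exceeds $1$ for all $n\geq 2$ and grows exponentially.

As in \cite{Cr1, CCLW}, an area bound gives a bound on the first nonzero Neumann eigenvalue $\mu_2$. Let $\mu_3$ be the next Neumann eigenvalue and $\lambda_1$ the first Dirichlet eigenvalue. Hersch \cite{He} proved $\lambda_1^{-1}+\mu_2^{-1}+\mu_3^{-1}\geq\frac3{4\pi}\Area$ for every Riemannian disk. Croke \cite{Cr} proved $\lambda_1(B(p,R))\geq\frac{\pi^2}{2R^2}$ on surfaces for $R\leq\frac12\inj(M)$. With Theorem \ref{Main} these give the following improvement of the bound $\mu_2\leq(4.93\ldots)R^{-2}$ in \cite{CCLW}.

\begin{corollary}
If $M$ is a surface and $R\leq\frac12\conv(M)$, then
$$\mu_2(B(p,R))<\frac{8\pi^2}{(3\pi^2C_2-8)R^2}=\frac{4.04\ldots}{R^2}.$$
\end{corollary}

We also treat large radii. When $\inj(M)\geq\pi$, Li \cite[Theorem A]{Li} compares the balls of radii $\frac\pi2$ and $\pi$ with those of the unit sphere. We extend his method to all the radii in between.

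\begin{theorem}\label{large}
Suppose that $\inj(M)\geq\pi$, as is the case when $\conv(M)\geq\frac\pi2$. If $\frac\pi2\leq R\leq\pi$, then $B(p,R)$ has at least the volume of a ball of radius $R$ in the unit $n$-sphere. Equality holds only if $M$ is the unit sphere.
\end{theorem}

Two questions remain open. We do not know whether Theorem \ref{general}(a) holds for $n\geq4$. Nor do we know the optimal bound for $\frac12\conv(M)<R<\conv(M)$.

Like the proofs in \cite{Cr, Li}, ours integrates over geodesic chords with the Liouville measure. The new ingredient is Lemma \ref{excess}, which uses the convexity of the distance from boundary points. It leads to a family of concave constraints on the function $r\mapsto\Vol(\partial B(p,r))$, and we solve the resulting minimization problem. Profiles like that of our lens are known in optics from the Luneburg inverse problem \cite{Lu, ST}. The idea of surrounding a positively curved cap by strongly negative curvature, used in Section 3, is Gulliver's \cite{Gu}.

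\section{The Proof}

In this section $R\leq\frac12\conv(M)$. Let $B$ be the closed ball of radius $R$ about $p$, let $f=d(p,\cdot)$, and let $\Sigma_r=\{f=r\}$. Put
$$A(r)=\frac{\Vol(\Sigma_r)}{n\omega_n},\qquad a(r)=A(r)^{1/(n-1)}.$$

\begin{lemma}\label{convex}
For $o\in B$ the function $u_o=d(o,\cdot)$ is smooth with $\Hess u_o\geq0$ on $B\setminus\{o\}$. Moreover $\Hess f$ is positive definite on $T\Sigma_r$ for $0<r\leq R$.
\end{lemma}

{\bf Proof:} On $B$ we have $u_o\leq2R<\inj(M)$. Spheres of radius less than $2R$ are convex, so the first statement follows by continuity. Given $p'\in\Sigma_r$, continue the geodesic from $p'$ through $p$ to $o\in\Sigma_R$. The function $R+f-u_o\geq0$ vanishes at $p'$, so $\Hess f\geq\Hess u_o\geq0$ there. Suppose $\Hess f(e,e)=0$ with $0\neq e\in T_{p'}\Sigma_r$. Then $e$ is in the kernel of both Hessians. Hence the Jacobi field with $J=e$ and $J'=0$ at $p'$ vanishes at both $p$ and $o$. This is impossible since $R<\inj(M)$.
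\qed

\medskip

A {\it chord} is an oriented maximal geodesic segment in $B$. Chords are minimizing, since $\inj(M)>2R$. Let $\Gamma_r$ be the set of chords that meet $\{f<r\}$. As $\Hess f^2>0$, such a chord enters through $\Sigma_r$ once and exits once, both times transversally. Write its exit vector as $\cos\alpha_r\nabla f+\sin\alpha_r\,\xi$, where $0\leq\alpha_r<\frac\pi2$ and $\xi$ lies in the unit tangent bundle $U\Sigma_r$. Let $d\xi$ be the Liouville probability measure of $U\Sigma_r$. By Liouville's theorem there is a single measure $\mu$ on $\Gamma_R$, invariant under reversal of orientation, such that
\begin{equation}\label{measure}
d\mu=A(r)\,d(\sin^{n-1}\alpha_r)\,d\xi\qquad\text{on }\Gamma_r,\quad 0<r\leq R.
\end{equation}
In particular $\mu(\Gamma_r)=A(r)$.

For $\gamma\in\Gamma_r$, let $\ell_r^-$ and $\ell_r^+$ be the lengths of the parts of $\gamma\cap\{f<r\}$ before and after the point closest to $p$. Define
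$$\varphi(t)=\int_0^t\frac{d\zeta}{\sqrt{1-\zeta^{2/(n-1)}}},\qquad L_A(s,r)=\int_0^rA(\rho)\,\varphi\Big(\min\Big\{1,\frac{A(s)}{A(\rho)}\Big\}\Big)d\rho .$$

\begin{lemma}\label{length}
For $0<s\leq r\leq R$ we have $\int_{\Gamma_s}\ell_r^\pm\,d\mu\geq L_A(s,r)$.
\end{lemma}

{\bf Proof:} By reversal it suffices to treat $\ell_r^+$. We have
$$\int_{\Gamma_s}\ell_r^+\,d\mu=\int_0^r\int_{\Gamma_s\cap\Gamma_\rho}\frac{d\mu}{\cos\alpha_\rho}\,d\rho .$$
The set $\Gamma_s\cap\Gamma_\rho$ has measure $\min\{A(s),A(\rho)\}$. Among the subsets of $\Gamma_\rho$ of this measure, a sublevel set of $\alpha_\rho$ minimizes the inner integral. Now use \eqref{measure}.
\qed

\medskip

The {\it excess} of $\gamma\in\Gamma_r$ is $G_r=R+r-\ell_R^--\ell_r^+$. It is the length saved by following $\gamma$ from its initial point to its exit from $\Sigma_r$, instead of going through $p$. The triangle inequality gives $G_r\geq0$, and convexity gives more. Let $\psi(t)=(2t-t^2)^{(n-1)/2}$ for $0\leq t\leq1$ and $\psi(t)=1$ for $t\geq1$. This function is nondecreasing, and it is concave if $n\leq3$. Its concavity is the only reason for our restriction on the dimension. Define
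$$E_A(s,r)=\int_0^\infty\Big(A(s)-A(r)\,\psi\Big(\frac{\lambda A'(r)}{(n-1)A(r)}\Big)\Big)_+d\lambda .$$

\begin{lemma}\label{excess}
If $n\leq3$ and $0<s\leq r<R$, then $\int_{\Gamma_s}G_r\,d\mu\geq E_A(s,r)$.
\end{lemma}

{\bf Proof:} For $\xi\in U\Sigma_r$ let $\kappa(\xi)=\Hess f(\xi,\xi)>0$. By the first variation of area,
$$\bar\kappa:=\int\kappa\,d\xi=\frac{A'(r)}{(n-1)A(r)}.$$
Let $\xi_t$ be the orbit of $\xi$ under the geodesic flow of $\Sigma_r$. For $0\leq\alpha\leq\frac\pi2$ put
$$\theta_\xi(t)=\int_0^t\kappa(\xi_\tau)\,d\tau,\qquad D(\xi,\alpha)=\int_0^\infty\sin\big((\alpha-\theta_\xi(\tau))_+\big)\,d\tau .$$

We first show that a chord with exit data $(\xi,\alpha)$ has $G_r\geq D(\xi,\alpha)$. Let $o\in\Sigma_R$ be its initial point. Let $w(t)$ be the value of $u_o$ at the base point of $\xi_t$. Then $w\leq R+r$, $w(0)=R+r-G_r$ and $w'(0)=\sin\alpha$. Also
$$w''=\Hess u_o(\xi_t,\xi_t)-\kappa(\xi_t)\langle\nabla u_o,\nabla f\rangle\geq-\kappa(\xi_t)\sqrt{1-w'^2}.$$
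So $\arcsin w'+\theta_\xi$ is nondecreasing wherever $|w'|<1$. It follows that $w'\geq\sin(\alpha-\theta_\xi)$ as long as $\theta_\xi\leq\alpha$. Integrating gives $G_r\geq D(\xi,\alpha)$.

Next fix $\lambda>0$. The function $D$ is continuous and increasing in $\alpha$. Let $\hat\alpha(\xi)$ be the largest $\alpha\in[0,\frac\pi2]$ with $D(\xi,\alpha)\leq\lambda$. We claim that
\begin{equation}\label{mean}
\int(1-\cos\hat\alpha)\,d\xi\leq\lambda\bar\kappa .
\end{equation}
Fix $\xi$ and write $\theta=\theta_\xi$. For $0\leq\vartheta-\theta(t)\leq\frac\pi2$ put
$$D_\vartheta(t)=D(\xi_t,\vartheta-\theta(t))=\int_t^\infty\sin\big((\vartheta-\theta(\tau))_+\big)\,d\tau .$$
Then $-D_\vartheta'(t)=\sin(\vartheta-\theta(t))\geq0$, so
$$1-\cos\hat\alpha(\xi_t)=\int_{\theta(t)}^{\theta(t)+\pi/2}\big(-D_\vartheta'(t)\big)\,{\bf 1}_{\{0\leq D_\vartheta(t)\leq\lambda\}}\,d\vartheta .$$
For fixed $\vartheta$, the integral of this integrand in $t$ is at most $\lambda$. Hence
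$$\int_0^T\big(1-\cos\hat\alpha(\xi_t)\big)\,dt\leq\lambda\Big(\theta_\xi(T)+\frac\pi2\Big).$$
Integrate over $\xi$, use the invariance of $d\xi$, divide by $T$ and let $T\to\infty$. This proves \eqref{mean}.

If $G_r\leq\lambda$ then $\alpha_r\leq\hat\alpha(\xi)$. Since $\sin^{n-1}\hat\alpha=\psi(1-\cos\hat\alpha)$, equation \eqref{measure}, Jensen's inequality and \eqref{mean} give
$$\mu\{\gamma\in\Gamma_r:G_r\leq\lambda\}\leq A(r)\,\psi(\lambda\bar\kappa).$$
Thus $\mu\{\gamma\in\Gamma_s:G_r>\lambda\}\geq(A(s)-A(r)\psi(\lambda\bar\kappa))_+$. Integrate in $\lambda$.
\qed

\medskip

These two lemmas constrain the function $A$ alone. We call any function $A=a^{n-1}$ on $[0,R]$ a {\it profile} if $a$ is smooth near $0$, $a(0)=0$, $a'(0)=1$, and $a'$ is positive and absolutely continuous. Profiles form a convex set (near $0$, write $a(r)$ as $r$ times a smooth positive function). The function $A$ of our ball is a profile, with $a$ smooth on $[0,R]$. For any profile and $0<s\leq r<R$ put
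$$\Delta_A(s,r)=(R+r)A(s)-L_A(s,R)-L_A(s,r)-E_A(s,r).$$

\begin{corollary}\label{constraint}
Let $n\leq3$. The profile of $B$ satisfies $\Delta_A\geq0$. For fixed $s$ and $r$, the map $A\mapsto\Delta_A(s,r)$ is concave on the set of profiles.
\end{corollary}

{\bf Proof:} The first statement combines Lemmas \ref{length} and \ref{excess}. Since $\varphi$ is convex and $\psi$ is concave, $v\varphi(u/v)$ is convex and $v\psi(u/v)$ is concave in $(u,v)$. For $\rho\leq s$ the integrand of $L_A$ is linear in $A$. So $L_A$ and $E_A$ are convex in $A$.
\qed

\medskip

We now change variables so that the constraints become linear. Given a profile, put
$$b=a(R),\qquad V=n\int_0^RA,\qquad\rho_A(x)=a^{-1}(bx),\qquad h(x)=\frac1{a'(\rho_A(x))}$$
for $0\leq x\leq1$. For our ball, $\omega_nV$ is the volume. The function $h$ is absolutely continuous and $d\rho_A=bh\,dx$, so
\begin{equation}\label{moments}
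h(0)=1,\qquad\int_0^1h\,dx=\frac Rb,\qquad n\int_0^1x^{n-1}h\,dx=\frac V{b^n}.
\end{equation}
Define
$$k(c,x)=x-\sqrt{(x^2-c^2)_+}=\int_0^{\min\{c,x\}}\frac{z\,dz}{\sqrt{x^2-z^2}},$$
$$T(c,y)=\int_c^y\frac{xh(x)\,dx}{\sqrt{x^2-c^2}},\qquad\Lambda(c,y)=\int_c^y\frac{h'(x)\,dx}{\sqrt{x^2-c^2}}.$$
Let $s=\rho_A(z)$ and $r=\rho_A(y)$. Then $a(r)/a'(r)=byh(y)$, and Fubini's theorem gives
$$L_A(s,r)=b^n\int_0^zT(c,y)\,d(c^{n-1}),\qquad E_A(s,r)=b^n\int_0^zh(y)k(c,y)\,d(c^{n-1}).$$
Integration by parts gives, for $c\leq y$,
\begin{equation}\label{parts}
\int_0^yh\,dx-T(c,y)=h(y)k(c,y)-\int_0^yk(c,x)h'(x)\,dx .
\end{equation}
Therefore
\begin{equation}\label{DeltaH}
\Delta_A(\rho_A(z),\rho_A(y))=b^n\int_0^zH(c,y)\,d(c^{n-1}),
\end{equation}
where
\begin{align}
H(c,y)&=h(1)k(c,1)-\int_0^1k(c,x)h'(x)\,dx-\int_0^yk(c,x)h'(x)\,dx\label{H1}\\
&=\int_0^c\Big(\frac{h(1)}{\sqrt{1-z^2}}-\Lambda(z,1)-\Lambda(z,y)\Big)z\,dz.\label{H2}
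\end{align}
In particular $\Delta_A$ is continuous.

We can now define the lenses. For $0<\beta<\frac\pi2$ put $m=\sin\beta$ and
$$h_\beta(x)=1-\frac1\pi\arccos\frac{\cos\beta}{\sqrt{1-x^2}}\quad(0\leq x\leq m),\qquad h_\beta(x)=1\quad(m\leq x\leq1).$$
Note that $h_\beta(0)=\eta_0$. Let $A_\beta$ be the profile on $[0,R]$ with $h=h_\beta/\eta_0$.

\begin{lemma}\label{lens}
The profile $A_\beta$ has $\Delta_{A_\beta}\geq0$, $b=R\eta_0/\eta_1$ and $V=F_n(\beta)R^n$.
\end{lemma}

{\bf Proof:} On $[0,m)$ we have $h_\beta'(x)=\dfrac{x\cos\beta}{\pi(1-x^2)\sqrt{m^2-x^2}}\geq0$. So for $0\leq c<m$,
\begin{equation}\label{abel}
2\int_c^m\frac{h_\beta'(x)\,dx}{\sqrt{x^2-c^2}}=\frac{\cos\beta}\pi\int_{c^2}^{m^2}\frac{dt}{(1-t)\sqrt{(m^2-t)(t-c^2)}}=\frac1{\sqrt{1-c^2}}.
\end{equation}
Hence $H\geq0$ by \eqref{H2}. Multiplying \eqref{abel} by $c^j$ and integrating over $(0,m)$ gives $I_j(0)\int_0^1x^jh_\beta'\,dx=\int_0^\beta\sin^jt\,dt$. Thus $j\int_0^1x^{j-1}h_\beta\,dx=\eta_j$ for $j\geq1$. The values of $b$ and $V$ follow from \eqref{moments}.
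\qed

\medskip

For the lens, $H(c,y)=0$ whenever $c\leq m\leq y$. Smooth profiles cannot do this.

\begin{lemma}\label{strict}
If $a$ is smooth and $0<r_0<R$, then $\Delta_A$ is not identically zero on $(0,r_0)\times(r_0,R)$.
\end{lemma}

{\bf Proof:} Otherwise $H(c,y)=0$ for $0<c<m_0<y<1$, where $m_0=a(r_0)/b$. Differentiating \eqref{H1} in $y$ shows that $h'=0$ on $(m_0,1)$. Then \eqref{H2} gives $2\Lambda(z,m_0)=h(1)/\sqrt{1-z^2}$ for $0<z<m_0$. But $h'$ is bounded, so $\Lambda(z,m_0)\to0$ as $z\to m_0$.
\qed

\medskip

We will add up the constraints with positive weights. For the volume we need a suitable critical point of $F_n$. We have $I_0=\pi-\beta$, $I_1=1+\cos\beta$ and
$$(\log F_n)'=-\frac{n-1}{I_0}+\frac{nm}{I_1}-\frac{m^n}{I_n}.$$
This is negative at $\beta=0$. At $\beta_0$ we have $mI_0=I_1$, so it equals $1/I_0-m^n/I_n$. That is positive, because $I_n/I_0>(I_1/I_0)^n$ by Jensen's inequality. Hence $F_n$ has a critical point $\beta_1\in(0,\beta_0)$. As $mI_0<I_1$ on $(0,\beta_0)$, at $\beta_1$ we have
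\begin{equation}\label{critical}
\frac1{mI_0}+\frac{m^{n-1}}{(n-1)I_n}=\frac n{(n-1)I_1},\qquad\frac1{I_0}-\frac{m^n}{I_n}=n\Big(\frac1{I_0}-\frac m{I_1}\Big)>0 .
\end{equation}
We use two choices of data, the first for the boundary and the second for the volume:
\begin{align*}
&\text{(i)}&&\beta=\beta_0,&&g(c)=\frac1{I_0c^2},&&2q(x)=\frac1{\eta_0}-\frac x{\eta_1};\\
&\text{(ii)}&&\beta=\beta_1,&&g(c)=\frac1{I_0c^2}-\frac{c^{n-2}}{I_n},&&2q(x)=\frac1{\eta_0}-\frac{nx}{(n-1)\eta_1}+\frac{x^n}{(n-1)\eta_n}.
\end{align*}
In both cases $g>0$ on $(0,m]$.

\begin{lemma}\label{weights}
In each case there is a probability measure $\nu$ with positive density on $(m,1)$ such that every profile with $\Delta_A\geq0$ satisfies
\begin{equation}\label{key}
2q(0)+2\int_0^1q'h\,dx\geq\frac n{(n-1)I_0b^n}\int_m^1\!\!\int_0^m\Delta_A(\rho_A(z),\rho_A(y))\,\frac{dz}{z^{n+1}}\,d\nu(y).
\end{equation}
\end{lemma}

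{\bf Proof:} Let $Q(x)=\int_0^mk(c,x)g(c)\,dc$. It is positive on $(0,1]$ and decreasing on $[m,1]$. For $0<x\leq m$,
\begin{equation}\label{kint}
\int_0^m\frac{k(c,x)}{c^2}\,dc=\frac\pi2-\frac xm,\qquad\int_0^mk(c,x)c^{n-2}dc=\frac{2m^{n-1}x-I_n(0)x^n}{2(n-1)}.
\end{equation}
Using $mI_0=I_1$ in case (i) and \eqref{critical} in case (ii), we get $Q=q$ on $(0,m]$. On $[m,1]$ the same computation gives
$$Q=q+P,\qquad P(x)=\int_m^x\sqrt{x^2-c^2}\,g(c)\,dc .$$
We claim that $q(1)=P(1)$ and that $W=P'q-Pq'$ is positive on $(m,1)$.

In case (i), $q(1)-P(1)=1-\cot\beta/I_0-1/I_1=0$. So $q$ is positive and decreasing, while $P$ is positive and increasing. Thus $W>0$.

In case (ii), the substitution $c=\sin t$ shows that $q(1)-P(1)$ and $q'(1)-P'(1)$ are both equal to
$$1-\frac{\cot\beta}{I_0}-\frac n{(n-1)I_1}+\frac1{I_n}\int_\beta^\pi\cos^2t\,\sin^{n-2}t\,dt .$$
The last integral is $(I_n-m^{n-1}\cos\beta)/(n-1)$. By \eqref{critical} the whole expression is $\frac n{n-1}\big(1-\frac{1+\cos\beta}{I_1}\big)=0$. Since also $P(m)=P'(m)=0$, we have $W(m)=W(1)=0$. Moreover $q(1)=\frac12Q(1)>0$ and $q'(1)=\frac12Q'(1)\leq0$, so the convex function $q$ is positive and decreasing on $[0,1]$. Next,
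$$P''(x)=\Big(\frac m{I_0x^2}-\frac{m^{n-1}}{I_n}\Big)\frac1{\sqrt{x^2-m^2}}-\frac{(n-1)x^{n-2}}{I_n}\int_{m/x}^1\frac{t^{n-2}\,dt}{\sqrt{1-t^2}}.$$
This decreases from $+\infty$ as long as the bracket is positive, and it is negative afterwards. So for some $x_1\in(m,1]$, $P''$ is positive and decreasing on $(m,x_1)$ and negative on $(x_1,1)$. On the first interval $P$ is positive and increasing, so $W'=P''q-Pq''$ is strictly decreasing. On the second, $P$ is concave with positive values at the ends, so $P>0$ and $W'<0$. As $W(m)=W(1)=0$, the function $W$ first increases and then decreases. This proves the claim.

By the claim, $N=2q/Q$ satisfies $N(m)=2$, $N(1)=1$ and $N'=-2W/Q^2<0$ on $(m,1)$. Let $d\nu=-N'(y)\,dy$. Then $Q(x)\big(1+\nu\{y>x\}\big)=2q(x)$ on $(0,1]$. By \eqref{H1},
\begin{equation}\label{sum}
\int_m^1\!\!\int_0^mH(c,y)g(c)\,dc\,d\nu(y)=2q(1)h(1)-2\int_0^1qh'\,dx=2q(0)+2\int_0^1q'h\,dx .
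\end{equation}
Here and below Fubini's theorem applies, since $\int_0^\infty k(c,x)c^{-2}dc=\frac\pi2$ and $h'$ is integrable. Finally,
$$g(c)=c^{n-2}\Big(\frac{g(m)}{m^{n-2}}+\frac n{I_0}\int_c^m\frac{dz}{z^{n+1}}\Big).$$
Insert this in \eqref{sum}, use \eqref{DeltaH}, and drop the nonnegative term containing $g(m)$. This gives \eqref{key}.
\qed

\bigskip

{\bf Proof of Theorem \ref{general}(a):} Let $A$ be the profile of $B$. In case (i) the left side of \eqref{key} is $1/\eta_0-R/(b\eta_1)$. The right side is positive by Corollary \ref{constraint} and Lemma \ref{strict}. Hence $b>C_*R$, which is the bound for the boundary.

In case (ii), by \eqref{moments}, the left side of \eqref{key} for any profile is
$$\frac{V-\Psi(b)}{(n-1)\eta_nb^n},\qquad\text{where}\quad\Psi(b)=\eta_n\Big(\frac{nRb^{n-1}}{\eta_1}-\frac{(n-1)b^n}{\eta_0}\Big).$$
We apply this to the profiles $A^t=(1-t)A_{\beta_1}+tA$, $0\leq t\leq1$. By Corollary \ref{constraint} and Lemma \ref{lens}, they satisfy $\Delta_{A^t}\geq t\Delta_A\geq0$. Denote their data by $b_t$, $V_t$ and $\rho_t$. We have $b_0=R\eta_0/\eta_1$, so $\Psi(b_0)=F_n(\beta_1)R^n=V_0$ and $\Psi'(b_0)=0$. Since $V_t$ and $b_t^{n-1}$ are affine in $t$,
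$$V_t-\Psi(b_t)=t(V_1-V_0)+O(t^2).$$
Divide \eqref{key} by $t$ and let $t\to0$. Since $\rho_t\to\rho_0$, Fatou's lemma gives
$$V_1-V_0\geq\frac{n\eta_n}{I_0}\int_m^1\!\!\int_0^m\Delta_A(\rho_0(z),\rho_0(y))\,\frac{dz}{z^{n+1}}\,d\nu(y).$$
The right side is positive by Lemma \ref{strict} with $r_0=\rho_0(m)$. Hence $\Vol(B)=\omega_nV_1>\omega_nV_0\geq C_n\omega_nR^n$.
\qed

\bigskip

{\bf Proof of Theorem \ref{general}(b):} Lemma \ref{length} and the change of variables hold for all $n$. Consider a chord in $\Gamma_R$ of length $\ell$, with initial point $o$. Along the radius from its final point to $p$, the function $u_o$ is convex. It starts with value $\ell$ and slope $-\cos\alpha_R$, and it ends with value $R$. Hence $\ell\leq R(1+\cos\alpha_R)$.

Integrate this over $\Gamma_s$, where $s=\rho_A(z)$. Among sets of given measure, a sublevel set of $\alpha_R$ maximizes the integral of $\cos\alpha_R$. With Lemma \ref{length} we get
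$$\int_0^z\Big(\frac{2R}b-2T(c,1)-\frac Rb\,k(c,1)\Big)c^{n-2}\,dc\geq0\qquad(0<z\leq1).$$
Since $c^{-n}=1+n\int_c^1z^{-n-1}dz$, the bracket also has nonnegative integral against $c^{-2}dc$ on $(0,1)$. By \eqref{parts}, and \eqref{kint} with $m=1$, that integral is
$$\pi-\frac{2R}b-\frac Rb\Big(\frac\pi2-1\Big).$$
Thus $a(R)=b\geq(\frac12+\frac1\pi)R$. The same holds for all smaller radii, and we integrate over the radius.
\qed

\section{The Examples}

We now prove Theorem \ref{general}(c), which also completes the proof of Theorem \ref{Main}. Fix $0<\beta<\frac\pi2$ and $0<\varepsilon<1$. Choose a smooth function $\chi$ with compact support in $(0,m)$ and $0\leq\chi\leq1-\varepsilon$. On $[0,1]$ let $h$ be the multiple of $1-\int_x^1\chi h_\beta'$ with $h(0)=1$. It is nondecreasing, constant near $0$ and on $[m,1]$, and $h(1)\leq1/\eta_0<2$.

Extend $h$ smoothly so that it is nonincreasing on $[1,\infty)$ and equal to $\delta>0$ on $[1+\delta,\infty)$. We take $\delta\leq\frac12$ so small that
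\begin{equation}\label{delta}
\int_1^\infty\frac{xh(x)\,dx}{(x^2-m^2)^{3/2}}\leq\varepsilon,\qquad\arcsin\frac t{1+\delta}\geq\frac23\arcsin t\quad(0\leq t\leq1).
\end{equation}

\begin{lemma}\label{example}
The complete smooth metric $h(x)^2dx^2+x^2g_{S^{n-1}}$ on $\R^n$ has infinite convexity radius.
\end{lemma}

{\bf Proof:} Define $\Lambda$ from $h$ as before. We first show that
\begin{equation}\label{nofocal}
\Lambda(c,x_0)+\Lambda(c,x)\leq\frac{h(x_0)}{\sqrt{x_0^2-c^2}}\qquad(0<c<x_0,\ c\leq x).
\end{equation}
For $c\geq m$ the left side is nonpositive. For $c<m$ put $e(y)=h(y)/\sqrt{y^2-c^2}-\Lambda(c,y)$. By \eqref{abel} we have $2\Lambda(c,1)\leq(1-\varepsilon)h(1)/\sqrt{1-c^2}$, so $e(1)\geq\Lambda(c,1)+\varepsilon$. Since $e'(y)=-yh(y)(y^2-c^2)^{-3/2}$, condition \eqref{delta} gives
$$e(x_0)\geq e(1)-\varepsilon\geq\Lambda(c,1)\geq\Lambda(c,x).$$
This is \eqref{nofocal}.

It suffices to show that every Jacobi field vanishing at the initial point of a geodesic has nondecreasing length. For then all exponential maps are diffeomorphisms and all distance functions are convex. By continuity we may assume that the geodesic is not radial. It lies in a totally geodesic plane through the origin. Let $\alpha\in(0,\pi)$ be its angle with $\partial_x$, and let $\theta$ be the polar angle measured from its initial point. Then $c=x\sin\alpha$ is constant. With $Z=x\cos\alpha=\pm\sqrt{x^2-c^2}$ and arclength $t$, we have
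$$dt=h\,dZ,\qquad d\theta=-h\,d\alpha .$$
Let $x_0$ and $Z_0$ be the initial values of $x$ and $Z$.

{\it Fields tangent to the plane.} The function $Z$ solves the scalar Jacobi equation, being the normal component of the rotation field. Let $J$ be the solution with $J=0$ and $J_Z=1$ at $Z_0$. The Wronskian is constant, so $ZJ_Z-J=Z_0h(x)/h(x_0)$. Differentiating gives $J_{ZZ}=Z_0h'(x)/(xh(x_0))$, and so
$$h(x_0)J_Z=h(x_0)+Z_0\int_{Z_0}^Z\frac{h'(x)}x\,dZ,\qquad\text{where}\quad\frac{dZ}x=\frac{dx}Z .$$
We check that this is nonnegative. If $Z_0\geq0$, the second mean value theorem shows that the last term is $h(x')-h(x_0)$ for some $x'$. If $Z_0<0\leq Z$, we use \eqref{nofocal}. If $Z_0<Z<0$, the integral is $\Lambda(c,x_0)-\Lambda(c,x)$. This is nonpositive when $x\geq1$. When $x<1$ it is at most $\Lambda(c,x_0)$, and we use \eqref{nofocal} with $x=c$. This finishes the case $n=2$.

{\it Fields normal to the plane.} These come from rotations fixing the initial point. They are parallel fields multiplied by $J=x\sin\theta$, and
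\begin{equation}\label{transverse}
hJ_t=\cos\alpha\sin\theta+h\sin\alpha\cos\theta .
\end{equation}
Choose $x_*\in[1,1+\delta]$ with $h(x_*)=1$. We first show that $\theta<\pi$ and $J_t\geq0$ in the shell $1\leq x\leq x_*$, where $h\geq1$.

Suppose $\alpha\geq\frac\pi2$, and let $\alpha'=\pi-\alpha=\arcsin(c/x)$. Then $\theta=\int h\,d\alpha'$, taken over a subinterval of $[0,\alpha']$. We have $h\leq2$ throughout, and $h\leq\frac12$ on $[0,\frac23\alpha']$ by \eqref{delta}. So $\theta\leq\alpha'$, and \eqref{transverse} is at least $\sin(\alpha'-\theta)\geq0$.

Suppose $\alpha<\frac\pi2$. We claim that $\theta+h\alpha\leq\pi$. Extending the geodesic backwards only increases $\theta$, so for this claim we may assume $Z_0<0$. Integration by parts gives
$$\theta+h(x)\alpha=\frac\pi2h(x)+h(x_0)\arccos\frac c{x_0}-\Big(\int_c^{x_0}+\int_c^x\Big)h'(y)\arccos\frac cy\,dy .$$
For fixed $x_0$ and $x$, the right side equals $\pi$ at $c=0$ and is nonincreasing in $c$ by \eqref{nofocal}. This proves the claim. If $\theta\leq\frac\pi2$, then \eqref{transverse} is clearly nonnegative. If $\theta>\frac\pi2$, it is nonnegative because $h\tan\alpha\leq\tan(h\alpha)\leq\tan(\pi-\theta)$.

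The sectional curvatures lie between $h'/(xh^3)$ and $(1-h^{-2})/x^2$. On $\{x\leq1\}$ they are nonnegative. There $J\geq0$, since $\theta<\pi$ at the exit. So $J$ is concave, and $J_t$ is at least its value at the exit, which is nonnegative. On $\{x\geq x_*\}$ the curvatures are nonpositive. Each time interval spent there begins with $J\geq0$ and $J_t\geq0$, and these inequalities persist.
\qed

\bigskip

{\bf Proof of Theorem \ref{general}(c):} The ball $\{x\leq1\}$ has radius $R=\int_0^1h\,dx$ and volume $n\omega_n\int_0^1x^{n-1}h\,dx$. Its boundary has volume $n\omega_n$. Let $\varepsilon\to0$ and let $\chi\to1$ pointwise on $(0,m)$. Then $h\to h_\beta/\eta_0$ uniformly on $[0,1]$. By Lemma \ref{lens},
$$\frac{\Vol(B)}{\omega_nR^n}\to F_n(\beta),\qquad\frac{\Vol(\partial B)}{n\omega_nR^{n-1}}\to\Big(\frac{\eta_0}{\eta_1}\Big)^{n-1}.$$
For the boundary take $\beta=\beta_0$. For the volume take a minimum point of $F_n$. It lies in $(0,\frac\pi2)$, since $F_n(0)=F_n(\frac\pi2)=1$ and $F_n'(0)<0$. Rescaling gives any prescribed radius.
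\qed

\section{Larger Radii}

Now assume $\inj(M)\geq\pi$, and keep the notation $f=d(p,\cdot)$. The cases $R=\frac\pi2$ and $R=\pi$ of Theorem \ref{large}, with their equality statements, are \cite[Theorem A]{Li}. So let $\frac\pi2<R<\pi$ and put $u_0=\sin R$.

Let $X$ and $Y$ be the images under $\sin f$ of the volume measures of $\{f\leq\frac\pi2\}$ and $\{\frac\pi2<f<R\}$. Let $X_0$ be the measure $X$ for the unit sphere. We write $X(u)$ for $X([0,u])$. The ball of radius $R$ in the unit sphere has volume $v_0=2X_0(1)-X_0(u_0)$.

We use the following weight, introduced in \cite[Lemma 2.4]{Li}. For $0<\sigma<1$ and a unit vector $v$, put
$$K_\sigma(v)=\max\Big\{1,\frac{|df(v)|}{\sqrt{1-\sigma^2/\sin^2f}}\Big\}\quad\text{if }\sin f>\sigma,\qquad K_\sigma(v)=0\quad\text{otherwise}.$$
The mean of $K_\sigma-1$ over a unit tangent sphere is $L(\sin f/\sigma)$. Here $L$ depends only on $n$, equals $-1$ on $[0,1]$, and satisfies $0\leq L(t)\leq t/\sqrt{t^2-1}$ for $t>1$. By \cite[equation (10)]{Li}, $\int L(w/\sigma)\,dX_0(w)=0$ for $0<\sigma<1$. For $0<t<1$ let $\lambda^t$ be the image of $X_0|_{(t,1)}$ under $w\mapsto t/w$. It follows that
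\begin{equation}\label{Li}
\int L(u/\sigma)\,d\lambda^t(\sigma)=X_0(t)-X_0(1)\,{\bf1}_{\{u\leq t\}}\qquad(0\leq u\leq1).
\end{equation}
The new step is to pair two radii whose sum is $\pi$.

\begin{lemma}\label{pair}
For $0<\sigma<1$ and $\max\{\sigma,u_0\}\leq\tau\leq1$,
$$S(\sigma,\tau):=\int L(u/\sigma)\big(2-{\bf1}_{\{u>\tau\}}\big)\,dX(u)+\int L(u/\sigma)\,{\bf1}_{\{u>\tau\}}\,dY(u)\geq0 .$$
\end{lemma}

{\bf Proof:} Let $s=\arcsin\sigma$, $\rho=\arcsin\tau$ and $\Omega=\{f<\pi-\rho\}$. Put $j=1+{\bf1}_{\{f\leq\rho\}}$. Then $S$ is the integral of $j(K_\sigma-1)$ over the unit tangent bundle of $\Omega$, with fibers of mass one. The integrand is nonnegative where $f>s$. By the invariance of the Liouville measure, it suffices to show that each maximal geodesic $\gamma:(t_0,t_3)\to\Omega$ that meets $\{f\leq s\}$ has finite length and satisfies $\int j(K_\sigma-1)\,dt\geq0$.

If $f(\gamma(t))\leq\rho$, then the points of the extended geodesic at times $t\pm\pi$ lie outside $\Omega$, since they are at distance $\pi$ from $\gamma(t)$. So $\gamma$ has finite length. If $t_1$ and $t_2$ are the first and last times with $f\leq\rho$, then $t_3-t_1\leq\pi$ and $t_2-t_0\leq\pi$. Hence
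$$\int j\,dt\leq(t_3-t_0)+(t_2-t_1)\leq2\pi .$$
Let $\Phi(r)=\arccos(\cos r/\cos s)$. Where $f>s$ we have $K_\sigma(\gamma')\geq|(\Phi\circ f\circ\gamma)'|$. Along $\gamma$ the function $f$ goes from $\pi-\rho$ to $s$ and back. Therefore
$$\int jK_\sigma\,dt\geq2\big(\Phi(\pi-\rho)+\Phi(\rho)\big)=2\pi .$$
\qed

\bigskip

{\bf Proof of Theorem \ref{large}:} For $0<\varepsilon<u_0$ define a finite measure on $(0,1)$ by
$$\lambda=\frac1{2X_0(1)}\Big(\lambda^{u_0}+\frac{v_0}{X_0(\varepsilon)}\lambda^\varepsilon\Big).$$
By \eqref{Li},
\begin{equation}\label{total}
2\int L(u/\sigma)\,d\lambda(\sigma)=2-{\bf1}_{\{u\leq u_0\}}-\frac{v_0}{X_0(\varepsilon)}{\bf1}_{\{u\leq\varepsilon\}} .
\end{equation}
For $u>u_0$ this gives $\int_{\sigma<u}L(u/\sigma)\,d\lambda=1+\lambda([u,1))$. The reciprocal of the right side is continuous and increases to $1$ as $u\to1$. So it is the distribution function of a probability measure $\nu$ on $[u_0,1]$, with an atom at $u_0$. By construction,
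$$\iint L(u/\sigma)\,{\bf1}_{\{u>\max\{\sigma,\tau\}\}}\,d\lambda(\sigma)\,d\nu(\tau)={\bf1}_{\{u>u_0\}} .$$
Combining this with \eqref{total} and Lemma \ref{pair}, we obtain
$$\Vol(B(p,R))-v_0\frac{X(\varepsilon)}{X_0(\varepsilon)}=\iint S(\sigma,\max\{\sigma,\tau\})\,d\lambda(\sigma)\,d\nu(\tau)\geq0 .$$
As $\varepsilon\to0$ we have $X(\varepsilon)/X_0(\varepsilon)\to1$, which proves the inequality.

Suppose equality holds. As $\varepsilon\to0$, the density of $\lambda^\varepsilon/X_0(\varepsilon)$ tends to $n\sigma^{-n-1}$, locally uniformly on $(0,1]$. So the densities of $\lambda$ on $(0,1)$ and of $\nu$ on $(u_0,1)$ have positive limits. By Fatou's lemma, $S(\sigma,\tau)=0$ for almost all $(\sigma,\tau)$ with $\max\{\sigma,u_0\}<\tau<1$. Letting $\tau\to1$ gives $\int L(u/\sigma)\,dX(u)=0$ for almost all $\sigma$. By \eqref{Li}, $X_0(t)X(1)=X_0(1)X(t)$ for all $t\in(0,1)$. Letting $t\to0$ gives $X(1)=X_0(1)$. This is the equality case for the radius $\frac\pi2$, so $M$ is the unit sphere by \cite[Theorem A]{Li}.
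\qed

\end{document}
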